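# Spin partners of the $Z_b$ states for an arbitrary short-range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy-quark spin symmetry links the $Z_b(10610)$ and $Z_b(10650)$ to four partner states $W_{bJ}$. Existing predictions for these partners rest on a truncated potential with a chosen regulator. We derive the link without specifying the short-range potential, keeping pion exchange to all orders outside a radius $R$. The boundary matrices that govern the $W_{bJ}$ poles and line shapes are explicit linear combinations of the $Z_b$ boundary matrix at shifted energies, plus one additional term and a bounded remainder. For real potentials, the $Z_b$ channel itself limits the size of both. Neither can be eliminated in general. In particular, there are spin-symmetric potentials with identical $Z_b$ amplitudes at all energies and different $W_{bJ}$ amplitudes. Three relations free of the additional term survive all spin-symmetry violation of order $1/m_b$.

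## 1. Introduction

For an infinitely heavy quark, QCD does not resolve the orientation of the heavy spin. This heavy-quark spin symmetry (HQSS) has two implications for the $B^{(*)}\bar B^{(*)}$ system: 1) the interaction depends only on the state of the light cloud; 2) the same interaction acts for several values of $J^{PC}$. The $1^{+-}$ states $Z_b(10610)$ and $Z_b(10650)$ [1] should therefore have partners $W_{bJ}$ with $J^{PC}=J^{++}$, $J=0,1,2$ [2,3]. The leading symmetry breaking is the mass difference $\delta=m_{B^*}-m_B\approx45$ MeV.

In the zero-range theory the partner amplitudes are known analytically [4], but corrections of order $\delta$ depend on the cutoff [5]. The most complete predictions are those of Wang, Baru and collaborators [6–8]; see Ref. [9] for a recent review. They fitted pion exchange and contact terms through ${\cal O}(Q^2)$ to the $Z_b$ line shapes and solved the $J^{++}$ equations with the same parameters. For a cutoff of 1 GeV they find, for example, the $W_{b1}$ pole at $(10.2\pm2.5)-i(15.3\pm3.2)$ MeV relative to the $B\bar B^*$ threshold [8]. Such a prediction is parameter-free within the chosen ansatz. It leaves open whether another spin-symmetric potential with the same $Z_b$ amplitude would give the same partners.

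In this work we answer that question for short-range potentials of any shape, strength and nonlocality. We obtain the partner amplitudes in closed form with an error bound, and we identify what the $Z_b$ channel cannot supply. The tool is the classical description of short-range dynamics by a boundary matrix [10], with meson exchange retained outside [11].

## 2. Framework

Let $M$ be twice the reduced mass and count $E$ from the $B\bar B^*$ threshold. A channel $\alpha$ has orbital momentum $l_\alpha$ and threshold $t_\alpha\delta$. Under HQSS the interaction conserves the spin of the light quark pair and the angular momentum $j$ obtained by adding the orbital momentum to it. We label these light waves by ${}^{2s+1}l_j$.

Let $c_\alpha\ge0$ be the amplitude of the light ${}^3S_1$ or ${}^3D_1$ wave in channel $\alpha$. Table 1 lists these recoupling coefficients. Up to the phases of the channel states, they are the ones in the contact potentials of Ref. [7], Eqs. (12)–(15).

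**Table 1.** Channels, thresholds and recoupling coefficients.

| $J^{PC}$ | $\kappa$ | Channels with $(t_\alpha,\,c_\alpha^2)$ |
|---|---|---|
| $1^{+-}$ | $0$ | $B\bar B^*({}^3S_1)$, $B\bar B^*({}^3D_1)$: $(0,\frac12)$; $B^*\bar B^*({}^3S_1)$, $B^*\bar B^*({}^3D_1)$: $(1,\frac12)$ |
| $0^{++}$ | $-2$ | $B\bar B({}^1S_0)$: $(-1,\frac34)$; $B^*\bar B^*({}^1S_0)$: $(1,\frac14)$; $B^*\bar B^*({}^5D_0)$: $(1,1)$ |
| $1^{++}$ | $-1$ | $B\bar B^*({}^3S_1)$: $(0,1)$; $B\bar B^*({}^3D_1)$: $(0,\frac14)$; $B^*\bar B^*({}^5D_1)$: $(1,\frac34)$ |
| $2^{++}$ | $1$ | $B^*\bar B^*({}^5S_2)$: $(1,1)$; $B\bar B({}^1D_2)$: $(-1,\frac3{20})$; $B\bar B^*({}^3D_2)$: $(0,\frac9{20})$; $B^*\bar B^*({}^1D_2)$: $(1,\frac1{20})$; $B^*\bar B^*({}^5D_2)$: $(1,\frac7{20})$; $B^*\bar B^*({}^5G_2)$: $(1,0)$ |

Here $\kappa$ is the Landé factor, the scalar product of the heavy spin with $\boldsymbol j$ in the $j=1$ component. Summing over the $S$-wave or $D$-wave channels of any row gives

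$$
\sum_S c_\alpha^2=\sum_D c_\alpha^2=1,\qquad 
\sum_S c_\alpha^2t_\alpha=\frac{1+\kappa}{2},\qquad 
\sum_D c_\alpha^2t_\alpha=\frac{2-\kappa}{4}. \tag{1}
$$

We make three assumptions.

1. For $r>R$ the potential is local and known, for instance one-pion plus one-eta exchange with their tensor forces.
2. For $r<R$ it is any bounded, symmetric, energy-independent kernel that obeys HQSS and is supported in that region. It may be nonlocal, and it may be complex to describe hidden-bottom decays.
3. For $r<R$ the light ${}^3D_2$ and ${}^3D_3$ waves feel the same force as ${}^1D_2$, while the $G$ wave is free and decoupled.

The third assumption parallels the absence of contact terms in these waves in Refs. [6–8]. It is not needed for the $0^{++}$ formulas or for any $S$–$S$ entry below. The free $G$ wave is left out of the interior equations.

The interior Hamiltonian for each $J^{PC}$ is then

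$$
H=h+CWC^T+\delta\,t,\qquad (Cv)_\alpha=c_\alpha v_{l_\alpha},\qquad t={\rm diag}(t_\alpha). \tag{2}
$$

The operator $h$ acts in channel $\alpha$ as the radial Hamiltonian $h_{l_\alpha}$ of the light singlet wave. The $2\times2$ kernel $W$ is the additional spin-spin and tensor force in the light ${}^3S_1$–${}^3D_1$ system. Note that $C^TC=1$ and $hC=Ch$.

Let $u_\alpha$ be the regular solution of $Hu=Eu$ whose value at $R$ is the unit vector $e_\alpha$. The boundary matrix is

$$
L_{\beta\alpha}(E)=\frac1M\,\partial_r(u_\alpha)_\beta\Big|_{r=R}. \tag{3}
$$

With the incoming and outgoing solutions $F_\mp$ of the known exterior problem, matching at $R$ gives

$$
S=\Omega_+^{-1}\Omega_-,\qquad \Omega_\pm=LF_\pm-F_\pm'/M,\qquad 
L=\frac1M(F_-'-F_+'S)(F_--F_+S)^{-1}. \tag{4}
$$

Thus $L$ and the $S$ matrix carry the same information, and the poles follow from $\det\Omega_+=0$. The matrix $L$ is meromorphic in $E$, since all threshold and pion cuts reside in $F_\pm$.

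Split the $1^{+-}$ matrix into $2\times2$ blocks $L^Z_{tt'}$, where $t,t'=0,1$ label the thresholds and the entries are labelled by $S,D$. For a kinetic energy $x$ define

$$
\begin{aligned}
{\cal A}&=\tfrac12\left[L^Z_{00}(x)+L^Z_{11}(x+\delta)\right], &
{\cal D}&=L^Z_{00}(x)-L^Z_{11}(x+\delta),\\
{\cal B}_-&=L^Z_{10}(x),\qquad {\cal B}_+=L^Z_{01}(x+\delta), &
{\cal B}&=\tfrac12({\cal B}_++{\cal B}_-).
\end{aligned} \tag{5}
$$

These are the inputs from the $Z_b$ channel.

The errors are expressed through the interior solutions at $\delta=0$ and energy $x$, which we take not to be an eigenvalue of $h$ or $h+W$ with a hard wall at $R$. Let $\phi_l$ be the singlet solution with $\phi_l(R)=1$. Write the ${}^3S_1$–${}^3D_1$ solution with the same boundary value as $\phi_le_l+\eta_l$, so that the two-component function $\eta_l$ vanishes at $R$. With $\langle u,v\rangle=\int_0^Ru^Tv\,dr$ and $k,l\in\{S,D\}$, set

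$$
N_{kl}=\langle\eta_k,\eta_l\rangle,\qquad 
{\cal P}_{kl}=\frac\delta2\,\big\langle(\eta_k)_D,(\eta_l)_D\big\rangle,\qquad 
a=\max_l\|\phi_l\|,\qquad b=\max_l\|\eta_l\|. \tag{6}
$$

Finally, let $G=(H-E)^{-1}$ be the resolvent with a hard wall at $R$. Choose $g$ such that $\|G\|\le1/g$ in the partner channel at the energy considered, and in the $1^{+-}$ channel at $x$ and $x+\delta$. For real potentials $g$ is the distance to the nearest hard-wall level. Define

$$
\epsilon_1=\delta^2ab/g,\qquad \epsilon_2=\delta^2b^2/g. \tag{7}
$$

## 3. Results and discussions

We present four results: **I**, the formula for the partners; **II**, its error in terms of $Z_b$ quantities; **III**, the limit to any such formula; **IV**, the relations that survive $1/m_b$ corrections.

### Result I: the partner amplitudes

*For $J^{PC}=0^{++},1^{++},2^{++}$, with $x=E-t_\alpha\delta$ and $m=t_\alpha-t_\beta$,*

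$$
\begin{aligned}
L_{\beta\alpha}(E)={}&\mathbb 1_{\beta\alpha}({\cal A}-{\cal B})_{l_\alpha l_\alpha}\\
&+c_\beta c_\alpha\Big[(1+m){\cal B}_++(1-m){\cal B}_-+(1+\kappa-t_\alpha-t_\beta){\cal D}-\tfrac32\kappa{\cal P}\Big]_{l_\beta l_\alpha}+\rho_{\beta\alpha},
\end{aligned} \tag{8}
$$

*where $|\rho_{\beta\alpha}|\le6\epsilon_1+7\epsilon_2$. This holds also for complex potentials and complex $E$.* The $S$-wave entries obey the tighter bounds of Table 2.

**Table 2.** The $S$–$S$ entries of Eq. (8). All calligraphic symbols denote their $SS$ element at kinetic energy $x$.

| State | Entry $\beta\leftarrow\alpha$ | Value | Bound on the remainder |
|---|---|---|---|
| $W_{b0}$ | $B\bar B\leftarrow B\bar B$ | ${\cal A}+\frac12{\cal B}+\frac34{\cal D}+\frac94{\cal P}$ | $\frac14\epsilon_1+\frac72\epsilon_2$ |
| $W'_{b0}$ | $B^*\bar B^*\leftarrow B^*\bar B^*$ | ${\cal A}-\frac12{\cal B}-\frac34{\cal D}+\frac34{\cal P}$ | $\frac14\epsilon_1+\frac54\epsilon_2$ |
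| $0^{++}$ mixing | $B\bar B\leftarrow B^*\bar B^*$ | $\frac{\sqrt3}4(3{\cal B}_+-{\cal B}_--{\cal D}+3{\cal P})$ | $2.6\,\epsilon_1+2\epsilon_2$ |
| $W_{b1}$ | $B\bar B^*\leftarrow B\bar B^*$ | ${\cal A}+{\cal B}+\frac32{\cal P}$ | $\frac12\epsilon_1+\frac54\epsilon_2$ |
| $W_{b2}$ | $B^*\bar B^*\leftarrow B^*\bar B^*$ | ${\cal A}+{\cal B}-\frac32{\cal P}$ | $\frac12\epsilon_1+\frac{31}{20}\epsilon_2$ |

*Derivation.* Fix any of the four $J^{PC}$ and a column $\alpha$. At the energy $x=E-t_\alpha\delta$, define for every $\beta$

$$
\chi_\beta=\phi_{l_\beta}e_\beta+c_\beta C\eta_{l_\beta}.
$$

Since $C^T\chi_\beta=c_\beta(\phi_{l_\beta}e_{l_\beta}+\eta_{l_\beta})$, this function solves $(H-\delta t-x)\chi_\beta=0$, and $\chi_\beta(R)=e_\beta$. Hence

$$
(H-E)\chi_\alpha=\delta(t-t_\alpha)\chi_\alpha=\delta\,c_\alpha(t-t_\alpha)C\eta_{l_\alpha}\equiv\xi_\alpha . \tag{9}
$$

The singlet wave function $\phi$ has dropped out of $\xi_\alpha$. This is the reason for counting the energy from the threshold of the column. The exact solution is $u_\alpha=\chi_\alpha-G\xi_\alpha$.

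Put $\lambda_l=\phi_l'(R)/M$ and $K_{kl}=\partial_r(\eta_l)_k(R)/M$. Green's identity,

$$
\langle v,Hu\rangle-\langle Hv,u\rangle=(v'^Tu-v^Tu')(R)/M,
$$

shows that $K$ is symmetric. Applied to $\chi_\beta$ and $u_\alpha$, it gives the exact relation

$$
\begin{aligned}
L_{\beta\alpha}&=\mathbb 1_{\beta\alpha}\lambda_{l_\alpha}+c_\beta c_\alpha K_{l_\beta l_\alpha}+\langle\chi_\beta,\xi_\alpha\rangle+r_{\beta\alpha},\\
r_{\beta\alpha}&=-\delta\,\big\langle(t-t_\alpha)\chi_\beta,\,G\xi_\alpha\big\rangle .
\end{aligned} \tag{10}
$$

The overlap $\langle\chi_\beta,\xi_\alpha\rangle$ is evaluated with Eq. (1). With $Y_{kl}=\langle\phi_k,(\eta_l)_k\rangle$,

$$
L_{\beta\alpha}=\mathbb 1_{\beta\alpha}\lambda_{l_\alpha}+c_\beta c_\alpha\Big[K-m\delta Y+\frac\delta2(1+\kappa-2t_\alpha)N-\frac32\kappa{\cal P}\Big]_{l_\beta l_\alpha}+r_{\beta\alpha}. \tag{11}
$$

The quantities $\lambda,K,Y,N,{\cal P}$ do not depend on $J^{PC}$.

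To bound $r_{\beta\alpha}$, let $s_\alpha^2$ be the larger of the two sums $\sum_\gamma c_\gamma^2(t_\gamma-t_\alpha)^2$ over $S$-wave and over $D$-wave channels. Then

$$
\|\xi_\alpha\|\le\delta c_\alpha s_\alpha b,\qquad \|(t-t_\alpha)\chi_\beta\|\le|m|a+c_\beta s_\alpha b,
$$

so that

$$
|r_{\beta\alpha}|\le c_\alpha s_\alpha\big(|m|\,\epsilon_1+c_\beta s_\alpha\,\epsilon_2\big). \tag{12}
$$

In the $1^{+-}$ channel $\kappa=0$ and $c_\alpha^2=s_\alpha^2=\frac12$, and Eq. (11) reads

$$
\begin{aligned}
L^Z_{00}(x)&=\lambda+\tfrac12K+\tfrac14\delta N+r_0,\\
L^Z_{11}(x+\delta)&=\lambda+\tfrac12K-\tfrac14\delta N+r_1,\\
{\cal B}_\pm&=\tfrac12K\mp\tfrac12\delta Y\mp\tfrac14\delta N+r_\pm .
\end{aligned} \tag{13}
$$

The entries of $r_{0,1}$ are bounded by $\epsilon_2/4$, and those of $r_\pm$ by $\epsilon_1/2+\epsilon_2/4$. Up to these remainders,

$$
\lambda={\cal A}-{\cal B},\qquad \tfrac12\delta N={\cal D},\qquad K-m\delta Y=(1+m){\cal B}_++(1-m){\cal B}_-+m{\cal D}.
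$$

Inserting these into Eq. (11) gives Eq. (8).

The remainder $\rho$ is $r_{\beta\alpha}$ minus the $Z_b$-dependent part of Eq. (8) evaluated on $r_0,r_1,r_\pm$. Use $c_\alpha\le1$, $s_\alpha\le2$, $|m|\le2$ and $|1+\kappa-t_\alpha-t_\beta|\le4$. The triangle inequality then gives $6\epsilon_1+7\epsilon_2$ for $m\ne0$ and $\frac32\epsilon_1+7\epsilon_2$ for $m=0$. Table 2 follows in the same way from $s_\alpha^2=4,\,3,\,3,\,\frac34,\,\frac{21}{20}$ for its five rows. ∎

Equation (8) sums the light-spin-independent force and the exterior pion exchange to all orders, including their dependence on $\delta$. It becomes exact when $b=0$, whatever the range or strength of these forces. For ${\cal D}={\cal P}=0$ and constant ${\cal A},{\cal B}$, Table 2 reduces to the zero-range relations of Ref. [4]. If also ${\cal B}=0$, it gives the light-quark spin symmetry proposed by Voloshin [12].

The bound carries over to the poles. Let $\hat L$ denote Eq. (8) without $\rho$, and let $\hat\Omega_+$ be the corresponding matrix in Eq. (4). Suppose $\|\hat\Omega_+^{-1}\rho F_+\|<1$ on a contour inside which all these matrices are analytic. By Rouché's theorem, $\det\Omega_+$ and $\det\hat\Omega_+$ then have equally many zeros inside it.

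For the line shapes, a short-range source $\sigma$ produces the elastic amplitudes $\Omega_+^{-1}p$, with $p_\alpha=\langle u_\alpha,\sigma\rangle$. Take $\sigma$ in the light ${}^3S_1$ wave. Since $u_\alpha=\chi_\alpha-G\xi_\alpha$, the vertex $p_\alpha$ is $c_\alpha$ times a $J$-independent function of $x$ and $l_\alpha$, up to an error of at most $2\delta b\|\sigma\|/g$.

### Result II: the error is bounded by the $Z_b$ channel

*Let the potentials and $x$ be real, and let the hard-wall levels of the $1^{+-}$ channel lie above $x+\delta+g$, with $g>\delta/2$. Then*

$$
0\le{\cal P}\le\frac{{\cal D}}{1-\delta/2g},\qquad 
b^2\le\frac{2\max_l{\cal D}_{ll}}{\delta\,(1-\delta/2g)}, \tag{14}
$$

$$
a\le\max_l\Big[-\frac{d}{dx}\big(L^Z_{00}\big)_{ll}\Big]^{1/2}+\Big(\frac1{\sqrt2}+\frac{\delta}{2g}\Big)b. \tag{15}
$$

*The first relation is an inequality between $2\times2$ matrices.*

*Derivation.* Within a diagonal block $m=0$, so Eq. (10) gives $r_{\beta\alpha}=-\langle\xi_\beta,G\xi_\alpha\rangle$. The Gram matrix of the $\xi$'s is $\delta^2N/4$, and $0\le G\le1/g$. Both $r_0$ and $r_1$ therefore lie between $-\delta^2N/4g$ and zero. Equation (13) gives

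$$
{\cal D}\ge\tfrac12\delta\,(1-\delta/2g)\,N,
$$

and $0\le{\cal P}\le\delta N/2$ holds by definition. This proves Eq. (14).

Green's identity also gives $-dL_{\alpha\alpha}/dE=\|u_\alpha\|^2$. Equation (15) follows from the triangle inequality applied to $u_\alpha=\phi_le_\alpha+C\eta_l/\sqrt2-G\xi_\alpha$. ∎

The gap $g$ is a property of the $1^{+-}$ channel as well. Let $E_Z$ be its lowest hard-wall level, which appears as a pole of $L^Z$ unless it decouples from the surface. Pure singlet and pure triplet trial states have $\langle t\rangle=\frac12$, so $h$ and $h+W$ are bounded below by $E_Z-\delta/2$. All partner levels thus lie above $E_Z-\delta/2+\delta\min_\alpha t_\alpha$.

To indicate the sizes, take $R=0.5$ fm, $M=5.31$ GeV and a singlet square well with a zero-energy resonance. Then $a^2=R/2$, and the first hard-wall level is at $3\pi^2/(4MR^2)\approx217$ MeV. Assume $g=150$ MeV and $b=0.1\,a$. These are illustrative inputs, not fitted values.

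The logarithmic derivative $ML$ then varies by about $M\delta a^2\approx300$ MeV over an energy interval $\delta$. For the $W_{b1}$ entry of $ML$, the remainder is below 6 MeV and the ${\cal P}$ term lies between 0 and 2.3 MeV. For comparison, the poles of Ref. [8] correspond to momenta of 100–300 MeV.

### Result III: neither uncertainty can be eliminated

*There are real HQSS potentials with identical $1^{+-}$ amplitudes at all energies for which ${\cal P}_{SS}$ covers the interval $[0,\delta N_{SS}/2]$ arbitrarily closely. Moreover, no rule that depends differentiably on $L^Z$ can remove an error of order $\delta^2b$.*

*Derivation.* Start from a smooth local $h$. Choose real, smooth, normalized functions $v_S$ and $f$ in the $S$ wave and $v_D$ in the $D$ wave. Let them vanish near $0$ and $R$, with $\langle f,v_S\rangle=0$. With $\Pi_l=|v_l\rangle\langle v_l|$, replace $h_l$ by $(1-\Pi_l)h_l(1-\Pi_l)+\omega\Pi_l$, which changes the potential only inside $R$. Take

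$$
W_\theta=w\big(|v_\theta\rangle\langle f|+|f\rangle\langle v_\theta|\big),\qquad v_\theta=v_S\cos\theta+v_D\sin\theta . \tag{16}
$$

This is a spin-spin force at $\theta=0$ and a tensor force at $\theta=\pi/2$.

Consider the rotation by $\theta$ in the plane of $v_S$ and $v_D$, applied at both thresholds of the $1^{+-}$ channel. It commutes with $h$ and $t$. It also commutes with $C$, because all four $c_\alpha$ are equal. It maps $W_0$ to $W_\theta$ and is the identity near $R$. Hence $L^Z(E)$ is exactly independent of $\theta$, and so is the $1^{+-}$ amplitude for any exterior pion potential.

For $x\ne\omega$ one has $\langle v_l,\phi_l\rangle=0$, and therefore

$$
\eta_S=q\,v_\theta+{\cal O}(w^2),\qquad q=-\frac{w\langle f,\phi_S\rangle}{\omega-x}+{\cal O}(w^2).
$$

Only the first term has a $D$-wave part. Choose $f$ with $\langle f,\phi_S\rangle\neq0$. Then ${\cal P}_{SS}=\frac12\delta q^2\sin^2\theta$, while $N_{SS}/q^2\to1$ as $w\to0$.

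By Eqs. (11) and (12), the $S$-wave entry for $W_{b1}$ changes by $\frac34\delta q^2\sin^2\theta$, with an error of at most $\frac34\epsilon_2$. At $\theta=\pi/2$ the change is nonzero whenever $g>\delta$ and $w$ is small.

For the second statement, start from $W=0$ and a smooth local $h$. Take a smooth $S$-wave function $f_0$ that vanishes near $0$ and $R$, and put $f_n=h_S^nf_0$ and

$$
U=|f_2\rangle\langle f_0|+|f_0\rangle\langle f_2|-2|f_1\rangle\langle f_1|-\delta^2|f_0\rangle\langle f_0| .
$$

With $\Phi(x)=\langle f_0,\phi_S(x)\rangle$ one has $\langle f_n,\phi_S(x)\rangle=x^n\Phi(x)$. Add $\zeta U$ to the triplet $S$ wave and $-\zeta U$ to the singlet one. To first order in $\zeta$, the $S$–$S$ entries change by

$$
\zeta\,(2c_\beta c_\alpha-\mathbb 1_{\beta\alpha})\,(m^2-1)\,\delta^2\,\Phi(x)\,\Phi(x+m\delta).
$$

In the $1^{+-}$ channel the first bracket vanishes on the diagonal and the second vanishes off it. So $L^Z$ is unchanged at this order for all energies. The $W_{b1}$ entry changes by $-\zeta\delta^2\Phi(x)^2$, while $b$ is of order $\zeta$. ∎

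The $Z_b$ amplitude and HQSS alone therefore do not fix the partners, even at first order in $\delta$. A particular ansatz assigns a value to ${\cal P}$, and Eq. (14) gives the range left open when the ansatz is dropped. Physically, ${\cal P}$ measures the interior $D$-state probability. The ambiguity is the analogue of the known one for the deuteron [13].

Both examples are nonlocal, and they have to be. A Hermitian, locally integrable matrix potential is determined by its boundary matrix at a regular endpoint, known at all energies [14]. For real local potentials, $L^Z$ thus determines the singlet, triplet and tensor potentials, and with them the partners. That reconstruction needs the whole function $L^Z$, whereas Eq. (8) needs it only at $x$ and $x+\delta$.

### Result IV: relations valid through order $1/m_b$

*Add to the interior any interaction linear in the heavy-quark spins. To first order, the $S$–$S$ entries of Eq. (8) remain valid, with ${\cal P}_{SS}$ replaced by one unknown function common to all $J$.*

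*Derivation.* Such an interaction has the form

$$
V'=(\boldsymbol\sigma_b+\boldsymbol\sigma_{\bar b})\cdot\boldsymbol O_++(\boldsymbol\sigma_b-\boldsymbol\sigma_{\bar b})\cdot\boldsymbol O_-,
$$

where $\boldsymbol O_\pm$ act on the light and orbital variables. It adds $\langle\chi_\beta,V'\chi_\alpha\rangle$ to $L_{\beta\alpha}$. The neglected terms, of order $\delta V'$ and $V'^2$, are of second order in $1/m_b$.

For $S$-wave channels, $\chi_\alpha$ contains only $j=0$ and $j=1$. Within one $J^{PC}$ these come with different heavy spin. The first operator conserves the heavy spin and has no $0\to0$ element, so it contributes only to $1\to1$. The second changes the heavy spin and contributes only to $0\leftrightarrow1$.

By the Wigner–Eckart theorem and time reversal, each operator has one reduced matrix element. Its $J^{PC}$ dependence is that of the corresponding part of

$$
t-\tfrac12=\tfrac14(\boldsymbol\sigma_b\cdot\boldsymbol\sigma_q+\boldsymbol\sigma_{\bar b}\cdot\boldsymbol\sigma_{\bar q}).
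$$

By Eq. (1) the two parts are $\frac12\kappa\,c_\beta c_\alpha$ and $c_\beta c_\alpha(t_\alpha+t_\beta-1-\kappa)$. The change of $L_{\beta\alpha}$ is therefore

$$
c_\beta c_\alpha\big[z_1\kappa+z_2(t_\alpha+t_\beta-1-\kappa)\big],
$$

with $z_1,z_2$ independent of $J^{PC}$.

In the $1^{+-}$ channel this shifts ${\cal D}_{SS}$ by $-z_2$ and leaves ${\cal A}_{SS}$ and $({\cal B}_\pm)_{SS}$ unchanged. Equation (8) thus reproduces the $z_2$ term automatically. The $z_1$ term amounts to ${\cal P}_{SS}\to{\cal P}_{SS}-\frac23z_1$. ∎

Eliminating ${\cal P}$ from the diagonal entries of Table 2 gives, at equal kinetic energy and up to second-order terms,

$$
\begin{aligned}
L[W_{b1}]+L[W_{b2}]&=2({\cal A}+{\cal B}),\\
L[W_{b0}]-3L[W'_{b0}]&=-2{\cal A}+2{\cal B}+3{\cal D},\\
2L[W'_{b0}]+L[W_{b2}]&=3{\cal A}-\tfrac32{\cal D}.
\end{aligned} \tag{17}
$$

These relations contain no free parameter, although Eq. (14) no longer applies once $V'$ is present. A measurement of one of the four entries fixes the other three.

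The $1^{+-}$ entries are blind to $z_1$. Hence the finding that the $Z_b$ fit needs no spin-symmetry-violating contact terms [8] does not constrain it. A short-distance splitting of this type appears as a model parameter in Born–Oppenheimer studies of the $X(3872)$ partners [15].

### Limitations

We have not refitted the Belle data, so we give no new numerical pole positions. That requires extracting $L^Z$, whose $D$-wave entries the present data may constrain only in part. The bounds also lose their force if a compact level makes $g$ small. Finally, with absorption or at complex energies, $b$ cannot be read from ${\cal D}$. It must then be estimated from $b\le\|(h+W-x)^{-1}\|\,\|W\|\,a$.

## 4. Summary

The relation between the $Z_b$ states and their spin partners has been extended from a truncated potential with a fixed regulator to arbitrary spin-symmetric short-range dynamics, with the pion tail treated exactly. Equation (8) gives the $W_{bJ}$ boundary matrices in closed form, together with an error bound. One term of first order in $\delta$ is not determined by the $Z_b$ amplitude, as an explicit family of equivalent potentials shows. For real potentials, the $Z_b$ channel fixes its sign and limits its size. The relations (17) are free of this term and hold through order $1/m_b$. They offer a test of the molecular picture at Belle II that does not depend on a choice of short-range potential.
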